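\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\UH}{\mathrm{UH}}
\newcommand{\e}{\varepsilon}
\newcommand{\eloc}{e_{\mathrm{loc}}}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Vol}{Vol}
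\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On the monodromies of Newton degenerate families of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saito and Takeuchi proved a concentration theorem and a formula for the Jordan normal forms of the monodromies of sch\"on families of complete intersections in $\CC^n$. We remove the assumption that the family is sch\"on. To an arbitrary family we attach an integer $e\geq 0$, computed from the Euler characteristics of its initial hypersurfaces, and show that both results remain true for the eigenvalues of degree $>e$ over $\QQ$. This bound is optimal for every root of unity $\neq 1$. For the eigenvalues of smaller degree we bound the deviation from the formula.
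\end{abstract}

\section{Introduction}\label{sec:1}

Newton polyhedra are one of the few tools by which the monodromy of a family of varieties over a punctured disk can be computed. After the work of Matsui--Takeuchi \cite{MT} and Takeuchi--Tib\u{a}r \cite{TT} on polynomial maps, Stapledon \cite{St} found closed formulas for the limit mixed Hodge numbers of families of hypersurfaces. Saito and Takeuchi \cite{ST} then treated hypersurfaces and complete intersections in $\CC^n$ whose Newton polytopes need not be convenient. Outside an explicit finite set of eigenvalues, they showed that the cohomology is concentrated in the middle degree and determined the Jordan normal form. All these results require the initial hypersurfaces to be smooth. Much less is known when they are singular. For germs of functions, Artal Bartolo \cite{Ar} determined the Jordan normal forms of superisolated surface singularities, and Oka \cite{Oka} computed monodromy zeta functions when only isolated singular points on the maximal faces occur. Our purpose here is to extend the theorems of \cite{ST} to all families. The initial hypersurfaces, and the fibers themselves, may have non-isolated singularities and may be non-reduced.

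We first fix some notation, following \cite{ST}. Set $\BK=\CC(t)$, let $f=\sum_v a_v(t)x^v\in\BK[x_1,\dots,x_n]$, and let $Y_t=\{f(t,\cdot)=0\}\subset\CC^n$ for $0<|t|\ll1$. Write $o(v)$ for the order of $a_v$ at $t=0$ and $\UH_f\subset\RR^{n+1}$ for the convex hull of the half lines $\{v\}\times[o(v),\infty)$. Its projection $P\subset\RR^n$ is the Newton polytope, and as in \cite{ST} we suppose that $\dim P=n$. The compact faces of $\UH_f$ form the graph of a convex function $\nu_f\colon P\to\RR$ and project to the cells of a subdivision $\cS$ of $P$. For a cell $F$, the terms of $f$ on the compact face above $F$ give, at $t=1$, the initial polynomial $I_f^F$. It defines a hypersurface $V_F$ in a torus $T_F\simeq(\CC^*)^{\dim F}$. The family is called \emph{sch\"on} if every $V_F$ is smooth and reduced.

Let $\nu_F$ be the affine extension of $\nu_f|_F$ to the affine span of $F$, and let $m_F$ be the least positive integer for which $m_F\nu_F$ is integral at the lattice points. Set
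\[
P_\infty=\ov{\partial P\cap\Int\RR^n_+},\qquad
R_f=\bigcup_{F\subset P_\infty}\{\lambda\in\CC\mid\lambda^{m_F}=1\}.
\]
For $\lambda\notin R_f$ define integers $J^0_{\lambda,m}$, equal to zero for $m>n$, by
\begin{equation}\label{eq:ST}
\sum_{m=0}^{n-1}J^0_{\lambda,n-m}u^{m+2}
=\sum_{F\in\cS}u^{\dim F+1}\,l^*_\lambda(F,\nu_f|_F;1)\cdot\tl{l}_P(\cS,F;u^2),
\end{equation}
where $l^*_\lambda$ and $\tl{l}_P$ are the combinatorial polynomials of \cite[Sections 2 and 3]{ST}. These integers depend only on $\UH_f$. By \cite[Theorem 1.3]{ST} they count the Jordan blocks of a sch\"on family. We measure the failure of sch\"onness by the \emph{defect}
\[
e(f)=\sum_{F\in\cS,\ \dim F=n}e(I_f^F),\qquad
e(I_f^F)=\Vol_\ZZ(F)-(-1)^{n-1}\chi(V_F),
\]
where $\Vol_\ZZ$ is the normalized volume. It is a non-negative integer, and it vanishes exactly for the sch\"on families (see Section \ref{sec:2}). A subscript $\lambda$ denotes the generalized eigenspace of the monodromy, and we set $\deg\lambda=[\QQ(\lambda):\QQ]$.

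\begin{theorem}\label{th:main}
Let $f$ be arbitrary, and let $\lambda\notin R_f$ be a root of unity with $\deg\lambda>e(f)$. Then the following hold for $0<|t|\ll1$.
\begin{enumerate}
\item[{\rm(i)}] The natural maps $H^j_c(Y_t;\CC)_\lambda\to H^j(Y_t;\CC)_\lambda$ are isomorphisms, and these spaces vanish for $j\neq n-1$.
\item[{\rm(ii)}] The monodromy on $H^{n-1}_c(Y_t;\CC)_\lambda$ has exactly $J^0_{\lambda,m}$ Jordan blocks of size $m$, for every $m\geq1$.
\end{enumerate}
\end{theorem}

The case $e(f)=0$ is \cite[Theorems 1.2 and 1.3]{ST}. In fact we prove a finer statement. The defect is a sum of non-negative contributions of the connected components of the degeneracy locus. We show that $e(f)$ can be replaced by the largest such contribution $\eloc(f)\leq e(f)$, taken over $f$ and its restrictions to the coordinate subspaces. For instance, if $V_F$ is singular only for maximal cells, then $\eloc(f)$ is the maximum of the numbers $m_F\,\mu(V_F,p)$, where $\mu$ is the Milnor number, however many singular points $p$ there are. Neither bound can be lowered:

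\begin{theorem}\label{th:sharp}
Let $\lambda\neq1$ be any root of unity. For each of the assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{th:main} there is a polynomial $f$, in some number of variables, with $\lambda\notin R_f$ and $\deg\lambda=e(f)$ for which it fails.
\end{theorem}

The formula \eqref{eq:ST} still controls the eigenvalues of small degree. Let $J_{\lambda,\geq m}$ be the number of the Jordan blocks of size $\geq m$ on $H^{n-1}_c(Y_t;\CC)_\lambda$, and set $J^0_{\lambda,\geq m}=\sum_{i\geq m}J^0_{\lambda,i}$. For $I\subset\{1,\dots,n\}$ let $f_I$ be the restriction of $f$ to $\CC^I$, and let $P^I=P\cap\RR^I$. Set
\[
e_\lambda(f)=\sum_{\dim F=n,\ \lambda^{m_F}=1}\frac{e(I_f^F)}{m_F},\qquad
\ov{e}(f)=\sum_{I:\ f_I\neq0}\binom{|I|-\dim P^I}{n-|I|}\,e(f_I).
\]
Here $e(f_I)$ is computed in the affine span of $P^I$. We have $\sum_\lambda e_\lambda(f)=e(f)$. If $\dim P^I=|I|$ for all $I$, then also $\ov{e}(f)=e(f)$.

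\begin{theorem}\label{th:box}
For an arbitrary $f$, writing $a_+=\max(a,0)$, we have
\[
\sum_{m\geq1}\bigl(J^0_{\lambda,\geq m}-J_{\lambda,\geq m}\bigr)_+\leq e_\lambda(f)\quad(\lambda\notin R_f),\qquad
\sum_{\lambda\notin R_f}\sum_{m\geq1}\bigl(J_{\lambda,\geq m}-J^0_{\lambda,\geq m}\bigr)_+\leq\ov{e}(f).
\]
\end{theorem}

In other words, the Young diagrams of the Jordan normal form arise from those given by \eqref{eq:ST} by deleting at most $e(f)$ boxes and adding at most $\ov{e}(f)$ boxes. Both inequalities can be equalities (Example \ref{ex:box}). Theorems \ref{th:main} and \ref{th:box} are proved in Section \ref{sec:4}, directly for complete intersections. We use the sch\"on case as an input and, like \cite{ST}, we make no assertion on $\lambda\in R_f$.

The proofs deform $f$ to a sch\"on family and construct a part of the cohomology which survives the deformation. To see that this part is large we twist by a generic local system of rank one, which separates the contributions of the maximal cells. This is a topological version of the way in which Gelfand, Kapranov and Zelevinsky \cite{GKZ} build hypergeometric series from a triangulation. We return to constant coefficients by the exactness of the Mellin transformation, due to Gabber--Loeser \cite{GL} and Liu--Maxim--Wang \cite{LMW}.

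\section{Preliminary notions and results}\label{sec:2}

Cohomology has coefficients in $\CC$ unless others are indicated. All our families are algebraic, so they are topologically locally trivial over a small punctured disk \cite{Ve}. The eigenvalues of their monodromies are roots of unity, and Galois conjugate eigenvalues, in particular $\lambda$ and $\lambda^{-1}$, have the same multiplicity. For perverse sheaves and Artin's vanishing theorem we refer to \cite{BBD}.

\subsection{Mellin transforms}

Let $\TT$ be an algebraic torus and $\Lambda$ the completion of $\CC[\pi_1(\TT)]$ at the augmentation ideal. This is a formal power series ring with residue field $\CC$. Denote its fraction field by $\Omega$, and the tautological rank one local system of $\Lambda$-modules on $\TT$ by $\cL$.

\begin{theorem}[{\cite[Theorem 3.4.1]{GL}, \cite[Theorems 1.2 and 3.2]{LMW}}]\label{th:mellin}
Let $\cP$ be a perverse sheaf on $\TT$.
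\begin{enumerate}
\item[{\rm(i)}] We have $H^j(\TT;\cP\otimes\cL)=0$ for $j\neq0$. The module $M=H^0(\TT;\cP\otimes\cL)$ is finitely generated, and $H^{-i}(\TT;\cP)\simeq\Tor_i^\Lambda(M,\CC)$.
\item[{\rm(ii)}] The rank one local systems $L$ with $H^{-i}(\TT;\cP\otimes L)\neq0$ form a Zariski closed subset of codimension $\geq i$ in the torus of characters of $\pi_1(\TT)$.
\end{enumerate}
\end{theorem}

Let $\Phi$ be an automorphism of a finitely generated $\Lambda$-module $M$. As $\Lambda$ is complete, the finite algebra $\Lambda[\Phi]$ is a product of local rings. This gives a decomposition $M=\bigoplus_\lambda M_\lambda$, exact in $(M,\Phi)$, which lifts the decomposition of $M\otimes\CC$ into generalized eigenspaces. We have
\begin{equation}\label{eq:tor}
\Tor_i(M_\lambda,\CC)=\Tor_i(M,\CC)_\lambda,\qquad
\rank M_\lambda=\sum_i(-1)^i\dim\Tor_i(M,\CC)_\lambda .
\end{equation}
Moreover $M_\lambda$ is zero if $\Tor_0(M_\lambda,\CC)=0$, and free if $\Tor_1(M_\lambda,\CC)=0$.

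\subsection{Complements of hypersurfaces and their defects}

For a non-zero Laurent polynomial $g$ on $T=(\CC^*)^n$ set $C(g)=\{g\neq0\}\subset T$. The map $x\mapsto(x,g(x))$ is a closed embedding of $C(g)$ into $\TT=T\times\CC^*$, and we restrict local systems on $\TT$ along it. Theorem \ref{th:mellin} applies to $\CC_{C(g)}[n]$. We call $g$ non-degenerate if all its face polynomials, including $g$ itself, define smooth reduced hypersurfaces in $T$.

\begin{lemma}\label{lem:basic}
{\rm(i)} The maps $H^j_c(C(g);\cL)\otimes\Omega\to H^j(C(g);\cL)\otimes\Omega$ are isomorphisms.

{\rm(ii)} If $g$ is non-degenerate with an $n$-dimensional Newton polytope and $L$ is a rank one local system of finite order on $\TT$, then $H^j(\TT;L)\simeq H^j(C(g);L)$ for $j<n$.
\end{lemma}

\begin{proof}
(i) Take a normal crossing compactification of $C(g)$. Since $C(g)$ is closed in $\TT$, through each boundary point there passes a boundary component along which some coordinate of $\TT$ has non-zero order. The monodromy of $\cL\otimes\Omega$ around it is non-trivial. Hence the two extensions of $\cL\otimes\Omega$, by zero and by derived direct image, agree.

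(ii) The graph of $g$ is a non-degenerate hypersurface in $\TT$ with an $(n+1)$-dimensional Newton polytope. So is its inverse image under an isogeny which trivializes $L$. Apply the Lefschetz theorem \cite[Proposition 3.9]{DK} to this inverse image and take isotypic components.
\end{proof}

More generally, let $g\neq0$ be a regular function on $(\CC^*)^a\times\CC^{n-a}$, and let $C$ be the complement of its zero set. The function
\[
\rho_g=\sum_{i\leq n}|x_i|^2+\sum_{i\leq a}|x_i|^{-2}+|g|^{-2}
\]
on $C$ is proper and strictly plurisubharmonic. Being semi-algebraic, it has finitely many critical values. If $R$ exceeds all of them, we call $K=\{\rho_g\leq R\}$ a \emph{core} of $C$. It is a compact deformation retract of $C$.

\begin{lemma}\label{lem:core}
Let $K$ be a core of $C$. If $g'$ is close enough to $g$ in a fixed finite-dimensional space of regular functions, then $K\subset C'=\{g'\neq0\}$, and $H^n(C';L)\to H^n(K;L)$ is surjective for every local system $L$ on $C'$.
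\end{lemma}

\begin{proof}
Set $K_2=\{\rho_g\leq R+3\}$ and $K_1=\{\rho_{g'}\leq R'\}$, where $R'\in[R+1,R+2]$ is a regular value of $\rho_{g'}$. For $g'$ close to $g$ we have $K\subset K_1\subset K_2\subset C'$. By the argument of Andreotti--Frankel \cite{AF}, $C'$ is obtained from $K_1$, up to homotopy, by attaching cells of dimension $\leq n$. So $H^n(C';L)\to H^n(K_1;L)$ is onto. The map $H^n(K_1;L)\to H^n(K;L)$ is onto because $K$ is a deformation retract of $K_2$.
\end{proof}

\begin{definition}
Let $g$ be a non-zero Laurent polynomial with Newton polytope $F$. Dividing by a monomial, regard it as a function on $T_F\simeq(\CC^*)^{\dim F}$. Its \emph{defect} is
\[
e(g)=\Vol_\ZZ(F)-(-1)^{\dim F}\chi\bigl(T_F\setminus g^{-1}(0)\bigr).
\]
For a non-zero Laurent polynomial $f$ over $\BK$ we define $e(f)$ and $e_\lambda(f)$ as in Section \ref{sec:1}, summing over the cells of dimension $\dim P$.
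\end{definition}

By Kouchnirenko's theorem \cite{Ko}, $e(g)=0$ for non-degenerate $g$. The converse is also known (see \cite{Es} and \cite{ABB}), but we shall not need it.

\begin{proposition}\label{prop:face}
If $g_G$ is the part of $g$ on a non-empty face $G$ of $F$, then $0\leq e(g_G)\leq e(g)$. Likewise, if $f_Q$ is the part of a Laurent polynomial $f$ over $\BK$ on a non-empty face $Q$ of $P$, then $e(f_Q)\leq e(f)$.
\end{proposition}

\begin{proof}
A monomial has defect zero, so it suffices to treat facets. We may assume that $\dim F=n$, $F\subset\{v_n\geq0\}$ and $G=F\cap\{v_n=0\}$. Let $C^+(g)$ be the set $\{g\neq0\}$ in $(\CC^*)^{n-1}\times\CC$. It is the disjoint union of $C(g)$ and the smooth divisor $C(g_G)\subset(\CC^*)^{n-1}$. The rank one local systems $L$ on $\TT$ with trivial monodromy in the variable $x_n$ form a subtorus of codimension one. They extend to $C^+(g)$, and there are exact Gysin sequences
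\[
H^{j-2}(C(g_G);L)\longrightarrow H^j(C^+(g);L)\longrightarrow H^j(C(g);L).
\]
By Theorem \ref{th:mellin} (ii) and the density of torsion points, we can choose a non-trivial such $L$ of finite order with $H^j(C(g);L)=H^j(C(g_G);L)=0$ for $j\leq n-2$. As $C^+(g)$ is affine, $H^j(C^+(g);L)$ then vanishes for $j\neq n-1,n$.

Let $g'$ be non-degenerate, close to $g$, and with the same Newton polytope. Lemma \ref{lem:basic} (ii) and the Gysin sequence give $H^j(C^+(g');L)=0$ for $j\neq n$. By Lemma \ref{lem:core},
\[
(-1)^n\chi(C^+(g))\leq\dim H^n(C^+(g);L)\leq\dim H^n(C^+(g');L)=(-1)^n\chi(C^+(g')).
\]
The last term minus the first one is $e(g)-e(g_G)$.

Finally, if $Q$ is a facet of $P$, every maximal cell of $Q$ has the form $F\cap Q$ for a maximal cell $F$ of $P$. Summing the first assertion over these cells gives the second.
\end{proof}

\subsection{Negligible families of perverse sheaves}

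Let $i$ be the inclusion of the zero set of a regular function $g$, and let $j$ be that of its complement. For a constructible complex $\cF$, the complex $i^{-1}Rj_*j^{-1}\cF$ is, up to shift, the cone of an endomorphism of the nearby cycle complex $\psi_g\cF$. So its class in the Grothendieck group is zero, and
\begin{equation}\label{eq:laumon}
[j_!j^{-1}\cF]=[Rj_*j^{-1}\cF],\qquad[i^{-1}\cF]=[i^!\cF]
\end{equation}
(cf.\ Laumon \cite{La}). By iteration, the second equality also holds for the common zero set of several functions.

Let $U=(\CC^*)^a\times\CC^b$. A \emph{family of perverse sheaves} on $U$ is an algebraically constructible complex $\cP$ on $S\times U$ such that $\cP[1]$ is perverse. Here $S\subset\CC^*_t$ is a dense Zariski open set, which we shrink whenever necessary. The restrictions $\cP_t$ to the fibers are then perverse. Their formation is exact and commutes with the usual operations, and their cohomology groups carry a monodromy. We call $\cP$ \emph{$\lambda$-negligible} if $H^0(U';\cP_t)_\lambda=0$ for every open set $U'\subset U$ obtained by removing some (possibly none) of the coordinate hyperplanes.

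\begin{lemma}\label{lem:negl}
{\rm(i)} If $\cP$ is $\lambda$-negligible, then $H^j(U;\cP_t)_\lambda=0$ for all $j$.

{\rm(ii)} Subobjects, quotients and extensions of $\lambda$-negligible families are $\lambda$-negligible.
\end{lemma}

\begin{proof}
The assertion on extensions is clear, and that on quotients follows from Artin's vanishing theorem. That on subobjects follows by applying (i) to the quotient on each $U'$. We prove (i) by induction on $b$. For $b=0$, the module $M$ of Theorem \ref{th:mellin} attached to $\cP_t$ has $M_\lambda=0$, and we conclude by \eqref{eq:tor}.

Let $U=\CC\times U_1$, let $j\colon\CC^*\times U_1\to U$ be the inclusion, and consider
\[
j_!j^{-1}\cP\xrightarrow{\ \alpha\ }\cP\xrightarrow{\ \beta\ }Rj_*j^{-1}\cP .
\]
The last two terms are $\lambda$-negligible. Hence the cokernels of $\alpha$, $\beta$ and $\beta\alpha$ are $\lambda$-negligible families on $\{0\}\times U_1$. By \eqref{eq:laumon}, $\Ker\beta\alpha$ and $\Coker\beta\alpha$ have the same composition factors. So $\Ker\beta\alpha$ is $\lambda$-negligible, by (ii) for $U_1$. The exact sequence
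$\Ker\beta\alpha\to\Ker\beta\to\Coker\alpha$
shows the same for $\Ker\beta$. By induction, the cohomology of $\Ker\beta$, $\Coker\beta$ and $Rj_*j^{-1}\cP$ has no $\lambda$-part. Hence neither has that of $\cP$.
\end{proof}

\section{Monodromies of degenerate families of hypersurfaces in algebraic tori $(\CC^*)^n$}\label{sec:3}

In this section $f$ is any Laurent polynomial over $\BK$ with $\dim P=n$. We work with the complements $C_t=C(f(t,\cdot))\subset T$. Set
\[
M(f)=H^n(C_t;\cL),\qquad
\chi_\lambda(f)=\sum_j(-1)^{n-j}\dim H^j_c(C_t)_\lambda\qquad(0<|t|\ll1).
\]
The monodromy acts $\Lambda$-linearly on $M(f)$. Theorem \ref{th:mellin}, \eqref{eq:tor} and Poincar\'e duality give
\begin{equation}\label{eq:M}
\dim H^{n+i}_c(C_t)_\lambda=\dim\Tor_i(M(f)_\lambda,\CC),\qquad
\chi_\lambda(f)=\rank M(f)_\lambda .
\end{equation}
For a maximal cell $F$ set $C_F=C(I_f^F)$, and let
\[
r_\lambda(f)=\sum_{\dim F=n,\ \lambda^{m_F}=1}\frac{(-1)^n\chi(C_F)}{m_F}.
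\]
Thus $\sum_\lambda r_\lambda(f)=\Vol_\ZZ(P)-e(f)$.

\subsection{Comparison with a sch\"on family}

Fix general complex numbers $\beta_v$, indexed by the $v$ with $a_v\neq0$, and set
\[
f^{(s)}=f+s\sum_v\beta_v\,t^{o(v)}x^v,\qquad
B=\{(t,s)\mid0<|t|<\e,\ |s|<\e\}.
\]
For $b=(t,s)$ write $f_b=f^{(s)}(t,\cdot)$, and let $\pi\colon\cC\to B$ be the family of the varieties $C_b=C(f_b)$. There is an algebraic curve $D\subset\CC^2$ outside which $f_b$ is non-degenerate with Newton polytope $P$. Over $B\setminus D$ the map $\pi$ is a fiber bundle. We shall compare $f$ with the two families
\[
f'=f^{(t^l)}\quad(l\gg0),\qquad f''=f^{(s)}\quad(0<|s|\ll1).
\]
Both have the polyhedron $\UH_f$, and their fibers for $0<|t|\ll1$ are non-degenerate. The family $f'$ has the same initial polynomials as $f$, while $f''$ is sch\"on. Objects attached to them carry the corresponding primes. The three monodromies are taken along three loops in $B$ which represent the same generator of $\pi_1(B)\simeq\ZZ$.

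\begin{proposition}\label{prop:U}
We have $\chi_\lambda(f)\geq r_\lambda(f)$ for all $\lambda$. If $\e$ is small, the sheaf $R^n\pi_!\CC_\cC$ contains a local system $\cU=\bigoplus_\lambda\cU_\lambda$, defined on the whole of $B$, with $\rank\cU_\lambda\geq r_\lambda(f)$.
\end{proposition}

\begin{proof}
For a maximal cell $F$ write $\nu_F(v)=c_F-\langle w_F,v\rangle$ with $(w_F,c_F)\in\QQ^{n+1}$. Then
\begin{equation}\label{eq:limit}
t^{-c_F}f_b(t^{w_F}x)\longrightarrow I_f^F(x)\qquad(b\to0),
\end{equation}
uniformly in the branch of $\log t$. The element $\zeta_F=\exp(2\pi\sqrt{-1}\,w_F)\in T$ has order $m_F$, and translation by it multiplies $I_f^F$ by a root of unity. Hence a core $K_F$ of $C_F$ is $\zeta_F$-invariant, and the set $t^{w_F}K_F$ does not depend on the branch. For small $\e$ these sets form a fiber bundle over $B$ inside $\cC$. Let $\cN_F$ be the local system on $B$ with stalks $H^n(t^{w_F}K_F;\cL)$.

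By \eqref{eq:limit}, the map $x\mapsto(t^{w_F}x,f_b(t^{w_F}x))$ from $K_F$ to $\TT$ is homotopic to $x\mapsto(t^{w_F},t^{c_F})\cdot(x,I_f^F(x))$, continuously in $(\log t,s)$. This has two consequences.
\begin{enumerate}
\item[(a)] The stalk of $\cN_F$ is $H^n(C_F;\cL)$, and the monodromy acts on its $\Tor$ groups $H^*(C_F)$ through $\zeta_F$. The group generated by $\zeta_F$ acts freely on $C_F$. So by \eqref{eq:tor} the rank of $(\cN_F)_\lambda$ is $(-1)^n\chi(C_F)/m_F$ if $\lambda^{m_F}=1$, and zero otherwise.
\item[(b)] Let $m$ be a common multiple of the $m_F$. The $m$-th power of the monodromy of $\cN_F$ is the scalar in $\Lambda$ given by $m(w_F,c_F)\in\pi_1(\TT)$, up to a sign in the exponent which does not depend on $F$. These scalars are distinct for distinct $F$.
\end{enumerate}

Set $\cN=\bigoplus_F\cN_F$, and let $\cQ_b$ be the image of the restriction map $H^n(C_b;\cL)\to\cN_b$. We claim that the $\cQ_b$ form a local subsystem $\cQ\subset\cN$. Given $b_0\in B$, choose a core $K$ of $C_{b_0}$ whose interior contains all the sets $t^{w_F}K_F$ over $b_0$. For $b$ in a small ball around $b_0$ the restriction map factors as
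\begin{equation}\label{eq:factor}
H^n(C_b;\cL)\longrightarrow H^n(K;\cL)\longrightarrow\cN_b .
\end{equation}
The first arrow is onto by Lemma \ref{lem:core}, and the second one is a morphism of local systems on the ball. This proves the claim.

By \eqref{eq:limit} and Lemma \ref{lem:core}, $\cQ$ maps onto each $\cN_F$ if $\e$ is small. By (b), the spaces $\cN_{F,b}\otimes\Omega$ are eigenspaces, for distinct eigenvalues, of an operator which preserves $\cQ_b\otimes\Omega$. Therefore $\cQ\otimes\Omega=\cN\otimes\Omega$, and (a) gives $\rank\cQ_\lambda=r_\lambda(f)$. The equivariant surjection $M(f)\to\cQ_b$ now proves the first assertion.

Let $\cU$ be the dual of $\cQ\otimes_\Lambda\CC$. Then $\rank\cU_\lambda\geq r_{\lambda^{-1}}(f)=r_\lambda(f)$. Reducing $H^n(C_b;\cL)\to\cQ_b$ modulo the maximal ideal and dualizing, we obtain injections $\cU_b\to H^n(C_b)^*=H^n_c(C_b)$. By \eqref{eq:factor} they factor locally through a morphism from $\cU$ to the constant sheaf with stalk $H^n_c(\Int K)$. So they define a morphism of sheaves $\cU\to R^n\pi_!\CC_\cC$.
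\end{proof}

\begin{lemma}\label{lem:surj}
For $l\gg0$ there is a surjection $M(f')\to M(f)$ which commutes with the monodromies.
\end{lemma}

\begin{proof}
Fix a small $t_0>0$. Write the equation of $D$ as $s^aE(t,s)$ with $E(t,0)\not\equiv0$. For $|t|\leq t_0$, the function $|E(t,0)|$ is bounded below by a constant times a power of $|t|$. So for $l\gg0$ the set $\{(t,t^l)\mid0<|t|\leq t_0\}$ misses $D$, and both monodromies can be taken along $|t|=t_0$.

Over this circle the varieties $C_t$ have a relative normal crossing compactification. Removing a thin tubular neighborhood of the boundary, we obtain a compact subbundle. Its fibers $C_t^\circ$ are deformation retracts of $C_t$, and we may assume that $C_{t_0}^\circ$ contains a core of $C_{t_0}$. For $l\gg0$ we have $|f'-f|<|f|$ on this subbundle. Then $C_t^\circ\subset C'_t$, and the two maps from the subbundle to $\TT$ are homotopic. Restriction gives a morphism of local systems
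$H^n(C'_t;\cL)\to H^n(C_t^\circ;\cL)\simeq H^n(C_t;\cL)$
on the circle. It is onto at $t_0$ by Lemma \ref{lem:core}.
\end{proof}

Set $a_\lambda(f)=\chi_\lambda(f')-r_\lambda(f)$. These integers may depend on the choice of $f'$, which we keep fixed.

\begin{theorem}\label{th:torus}
We have $a_\lambda(f)\geq0$ and $\sum_\lambda a_\lambda(f)=e(f)$. For $\lambda\neq1$ the following hold.
\begin{enumerate}
\item[{\rm(i)}] The spaces $H^j_c(C'_t)_\lambda$ and $H^j_c(C''_t)_\lambda$ vanish for $j\neq n$. For $j=n$ their dimensions are $r_\lambda(f)+a_\lambda(f)$ and $r_\lambda(f)+e_\lambda(f)$ respectively.
\item[{\rm(ii)}] If $a_\lambda(f)=0$, then $H^j_c(C_t)_\lambda$ vanishes for $j\neq n$ and has dimension $r_\lambda(f)$ for $j=n$.
\item[{\rm(iii)}] If $\deg\lambda>e(f)$, then $a_\lambda(f)=e_\lambda(f)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:U}, applied to $f'$ and $f''$, gives
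\[
\chi_\lambda(f')\geq r_\lambda(f),\qquad
\chi_\lambda(f'')\geq r_\lambda(f'')=r_\lambda(f)+e_\lambda(f).
\]
By Kouchnirenko's theorem each left hand side sums over $\lambda$ to $\Vol_\ZZ(P)$. This proves the assertions on $a_\lambda(f)$ and shows that the second inequality is an equality. By Lemma \ref{lem:basic} (ii) the monodromy is trivial on $H^j(C'_t)$ and $H^j(C''_t)$ for $j<n$. As these varieties are smooth and affine, (i) follows.

By (i) and \eqref{eq:M}, $M(f')_\lambda$ is free. In case (ii) its rank is $r_\lambda(f)$, and by Lemma \ref{lem:surj} it maps onto $M(f)_\lambda$, whose rank is at least $r_\lambda(f)$. The kernel is a torsion submodule of a free module, hence zero. So $M(f)_\lambda$ is free of rank $r_\lambda(f)$, and \eqref{eq:M} gives (ii).

Finally, $a_\lambda(f)$ and $e_\lambda(f)$ are non-negative integers which do not change when $\lambda$ is replaced by a Galois conjugate. Each of them sums over $\lambda$ to $e(f)$. This proves (iii).
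\end{proof}

\subsection{Localization of the defect}

We now sharpen Theorem \ref{th:torus} (iii). This is needed only for the bound $\eloc(f)$ and for Section \ref{sec:5}.

Let $\cX$ be the toric variety of the dual fan of $\UH_f$. The function $t$ is a projective morphism $\cX\to\CC$. Its central fiber $\cX_0$ is the union of orbits $O_F$ indexed by the cells, and there are coverings $q_F\colon T_F\to O_F$ of degree $m_F$. For maximal $F$ we have $q_F(x)=\lim_{t\to0}(t,t^{w_F}x)$. Near $\cX_0$ the polynomial $f^{(s)}$ is a section of the line bundle defined by $\UH_f$. Its zero set $\ov{Y}^{(s)}$ satisfies $\ov{Y}^{(0)}\cap O_F=q_F(V_F)$. We call
\[
Z=\bigcup_{F\in\cS}q_F(\Sing V_F)\subset\cX_0
\]
the \emph{degeneracy locus}. Non-reduced points count as singular.

Near a point $p\in O_F\setminus Z$ we have the following description.
\begin{enumerate}
\item[($*$)] There is a local analytic isomorphism from $\cX$ to $\CC^{\dim F}_y\times X_\sigma$, where $X_\sigma$ is an affine toric variety. It preserves the toric strata and depends holomorphically on small $s$. Under it, $t$ is a monomial on $X_\sigma$, and $\ov{Y}^{(s)}$ is either empty or $\{y_1=0\}$.
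\end{enumerate}
Indeed, $\cX$ is locally $O_F\times X_\sigma$, and $t$ is a unit times a monomial on $X_\sigma$. The unit can be absorbed by the torus action on $X_\sigma$. If $p\in\ov{Y}^{(0)}$, the implicit function theorem lets us take the local equation of $\ov{Y}^{(s)}$ as $y_1$.

In particular $Z$ is closed. Let $Z_\alpha$ be its connected components. Let $\iota$ be the inclusion into $\cX$ of the total space of the $C_t$. For a locally closed semi-algebraic set $S\subset\cX_0$ put
\[
\chi_\lambda(f;S)=\sum_j(-1)^{n-j}\dim H^j_c(S;\psi_t\iota_!\CC)_\lambda .
\]
This is additive in $S$ and Galois invariant in $\lambda$, and $\chi_\lambda(f;\cX_0)=\chi_\lambda(f)$.

\begin{proposition}\label{prop:local}
We have $\chi_\lambda(f;Z_\alpha)\geq0$ and $\chi_\lambda(f)=r_\lambda(f)+\sum_\alpha\chi_\lambda(f;Z_\alpha)$. If $S\cap Z=\emptyset$, then
\[
\sum_\lambda\chi_\lambda(f;S)=(-1)^n\sum_{\dim F=n}\chi_c\bigl(C_F\cap q_F^{-1}(S)\bigr).
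\]
\end{proposition}

\begin{proof}
Set $\Psi=\psi_t\iota_!\cL$. By \eqref{eq:tor}, $\chi_\lambda(f;S)=\sum_j(-1)^{n-j}\rank H^j_c(S;\Psi)_\lambda$. Let $G$ be the union of the open subsets $q_F(C_F)$ of $\cX_0$, for $F$ maximal. By \eqref{eq:limit}, the restriction of $\Psi$ to $q_F(C_F)$ is $q_{F*}(\cL|_{C_F})$. With constant coefficients the monodromy is the deck transformation $\zeta_F$, so $\chi_\lambda(f;G)=r_\lambda(f)$.

Let $p\in O_F$ lie outside $G\cup Z$. Then a circle acts near $p$, fixing $p$ and $t$ and preserving the $C_t$. If $p\in\ov{Y}^{(0)}$, we rotate the coordinate $y_1$ of ($*$). Otherwise $\dim F<n$, and we take a circle in the stabilizer of $p$ in $T$. In both cases the orbits in $C_t$ have a non-trivial class in $\pi_1(\TT)$. By homotopy invariance the corresponding scalar in $\Lambda$ acts as the identity on the cohomology of $\Psi_p$. Hence $\Psi_p\otimes\Omega=0$. This proves the two equalities.

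It also shows that, after tensoring with $\Omega$, there is a distinguished triangle
\[
R\Gamma_c(G;\Psi)\longrightarrow R\Gamma(\cX_0;\Psi)\longrightarrow\bigoplus_\alpha R\Gamma(Z_\alpha;\Psi)\xrightarrow{+1}.
\]
By Lemma \ref{lem:basic} (i), the first arrow followed by restriction to $G$ is an isomorphism over $\Omega$. So $H^j(Z_\alpha;\Psi)\otimes\Omega$ is a quotient of $H^j(\cX_0;\Psi)\otimes\Omega=H^j_c(C_t;\cL)\otimes\Omega$. By Lemma \ref{lem:basic} (i) and Theorem \ref{th:mellin} this vanishes for $j\neq n$. Thus $\chi_\lambda(f;Z_\alpha)\geq0$.
\end{proof}

Let $\rho\geq0$ be a real analytic semi-algebraic function on $\cX$ with zero set $Z_\alpha$, and set $W=\{\rho\leq\eta\}$. For a maximal cell $F$ let $W_F=q_F^{-1}(W)$, and let $C_F^{(s)}$ be the complement of the initial hypersurface of $f^{(s)}$. In the spirit of Parusi\'nski's generalized Milnor numbers \cite{Pa} we set
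\[
e_F(Z_\alpha)=(-1)^n\bigl\{\chi_c(C_F^{(s)}\cap W_F)-\chi_c(C_F\cap W_F)\bigr\}\qquad(0<|s|\ll\eta\ll1),
\]
\[
e(Z_\alpha)=\sum_{\dim F=n}e_F(Z_\alpha),\qquad\delta(f)=\max_\alpha e(Z_\alpha),
\]
with $\delta(f)=0$ if $Z=\emptyset$. Only the initial polynomials and their perturbations enter these definitions. If $Z_\alpha$ is a single point $q_F(p)$ with $F$ maximal, then $e(Z_\alpha)=m_F\,\mu(V_F,p)$.

\begin{theorem}\label{th:local}
We have $e(Z_\alpha)=\sum_\lambda\chi_\lambda(f';Z_\alpha)\geq0$ and $\sum_\alpha e(Z_\alpha)=e(f)$. If $\deg\lambda>\delta(f)$, then $a_\lambda(f)=e_\lambda(f)=0$.
\end{theorem}

\begin{proof}
For small $\eta$ we have $W\cap Z=Z_\alpha$, and $\eta$ is a regular value of $\rho$ on all the manifolds $O_F$ and $(O_F\cap\ov{Y}^{(0)})\setminus Z$. So near each point of the compact set $\partial W\cap\cX_0$, the description ($*$) provides a vector field along the factor $\CC^{\dim F}$ which is tangent to $\ov{Y}^{(s)}$ and transversal to $\partial W$, for all small $s$. Hence for $b=(t,s)$ near $0$ the boundary $\partial W$ is transversal to the toric strata of the fiber $\cX_t$ and to their intersections with $\ov{Y}^{(s)}$. For the same reason, the nearby cycles for $f'$ and $f''$ commute with restriction to $W$.

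By Thom's isotopy lemma, $\chi_c(C_b\cap W)$ is constant on the connected set of small $b\in B\setminus D$. We compute it along $f'$ and along $f''$ by Proposition \ref{prop:local}. As $f''$ has empty degeneracy locus, we obtain
\[
\sum_\lambda\chi_\lambda(f';Z_\alpha)+(-1)^n\sum_F\chi_c(C_F\cap W_F)=(-1)^n\sum_F\chi_c(C_F^{(s)}\cap W_F).
\]
This is the first equality. The argument applies equally to a union of components of $Z$. Proposition \ref{prop:local} also gives $a_\lambda(f)=\sum_\alpha\chi_\lambda(f';Z_\alpha)$, whence $\sum_\alpha e(Z_\alpha)=e(f)$. By Galois invariance $\deg\lambda\cdot\chi_\lambda(f';Z_\alpha)\leq e(Z_\alpha)$. Thus $a_\lambda(f)=0$ if $\deg\lambda>\delta(f)$.

Now apply what we have proved to the constant family $I_f^F$, for a maximal cell $F$. Its central fiber is the projective toric variety of $F$, and $q_F$ extends to a finite map from it to $\ov{O_F}$. Its degeneracy locus is the inverse image of $Z$. Using the pull-back of $\rho$ plus $|t|^2$, we get $e_F(Z_\alpha)\geq0$ and $\sum_\alpha e_F(Z_\alpha)=e(I_f^F)$. Moreover $m_F$ divides $e_F(Z_\alpha)$, because the group generated by $\zeta_F$ acts freely on the sets in its definition. If $e_\lambda(f)>0$, there are therefore $F$ and $\alpha$ with $\lambda^{m_F}=1$ and
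$\delta(f)\geq e_F(Z_\alpha)\geq m_F\geq\deg\lambda$.
\end{proof}

\section{Monodromies of degenerate families of complete intersection varieties in $\CC^n$}\label{sec:4}

Let $1\leq k\leq n$, and let $f=(f_1,\dots,f_k)$ consist of non-zero elements of $\BK[x_1,\dots,x_n]$. We suppose that the Minkowski sum $P$ of their Newton polytopes has dimension $n$. Let $Y_t\subset X=\CC^n$ be their common zero set, and put $d=n-k$ and $N=n+k-1$. The situation of Section \ref{sec:1} is the case $k=1$.

As in \cite{DK} and \cite[Section 5]{ST} we use the Cayley trick. Set
\[
h=\sum_{i=1}^ky_if_i,\qquad A_t=\{h\neq0\}\subset X\times\PP^{k-1}.
\]
The variety $A_t$ is smooth and affine of dimension $N$, and it is a $\CC^{k-1}$-bundle over $X\setminus Y_t$. Hence
\begin{equation}\label{eq:cayley}
H^j_c(Y_t)_\lambda\simeq H_c^{j+2k-1}(A_t)_\lambda\qquad(\lambda\neq1).
\end{equation}
The Newton polytope $\tl{P}$ of $h$ has dimension $N$ and lies in $\Pi=\RR^n_+\times\Delta$, where $\Delta$ is the standard $(k-1)$-simplex. Let $\tl{\cS}$ be its subdivision, and let $\tl{P}_\infty$ be the union of its facets which are not contained in $\partial\Pi$. Let $R_f$ be the set of the $\lambda$ with $\lambda^{m_F}=1$ for some cell $F\subset\tl{P}_\infty$. It contains $1$, and by \cite[Lemma 5.10]{ST} it is the set $R_f$ of that paper. For $\lambda\notin R_f$ define $J^0_{\lambda,m}$, equal to zero for $m>d+1$, by
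\[
\sum_{m=0}^{d}J^0_{\lambda,d+1-m}u^{m+2k}
=\sum_{F\in\tl{\cS}}u^{\dim F+1}\,l^*_\lambda(F,\nu_h|_F;1)\cdot\tl{l}_{\tl{P}}(\tl{\cS},F;u^2).
\]
We use the following result. Sch\"onness for $k>1$ is defined in \cite[Definition 5.1]{ST}; it holds when the leading coefficients are general.

\begin{theorem}[{\cite[Theorems 4.2, 5.5 and 5.13]{ST}}]\label{th:ST}
Suppose that $f$ is sch\"on and $\lambda\notin R_f$. Then $H^d_c(Y_t)_\lambda$ has $J^0_{\lambda,m}$ Jordan blocks of size $m$. Let $Y_t^\circ$ be the open part of $Y_t$ lying in the tori $(\CC^*)^I$ with $P\cap\RR^I\not\subset P_\infty$. Then the natural maps
$H^j_c(Y_t)_\lambda\leftarrow H^j_c(Y_t^\circ)_\lambda\to H^j(Y_t^\circ)_\lambda$
are isomorphisms.
\end{theorem}

Let $O$ run over the torus orbits of $X\times\PP^{k-1}$, and let $O_0$ be the open one. The restriction $h_O$ of $h$ to $O$ is the part of $h$ on the intersection $P_O$ of $\tl{P}$ with the corresponding face of $\Pi$. We disregard the orbits with $h_O=0$, which do not meet $A_t$. For the others we have, compatibly with the monodromy,
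\begin{equation}\label{eq:strata}
A_t\cap O\simeq C(h_O(t,\cdot))\times(\CC^*)^{c_O},\qquad c_O=\dim O-\dim P_O,
\end{equation}
where $h_O$ is regarded as a Laurent polynomial in $\dim P_O$ variables. We set $e(f)=e(h)$, $e_\lambda(f)=e_\lambda(h)$ and
\[
\ov{e}(f)=\sum_O\binom{c_O}{N-\dim O}e(h_O),\qquad\eloc(f)=\max_O\delta(h_O).
\]
By Theorem \ref{th:local} and Proposition \ref{prop:face} we have $\delta(h_O)\leq e(h_O)\leq e(f)$. So $\eloc(f)\leq e(f)$.

Following \cite{ST}, call $O$ \emph{relevant} if $P_O\not\subset\tl{P}_\infty$. Near a point of $\tl{P}\setminus\tl{P}_\infty$ the sets $\tl{P}$ and $\Pi$ coincide. So if $O$ is relevant, then $c_O=0$, and every orbit whose closure contains $O$ is relevant. If $O$ is not relevant and $\lambda\notin R_f$, then $r_\lambda(h_O)=e_\lambda(h_O)=0$.

We apply Section \ref{sec:3} to $h$ and to all the $h_O$, with the same choices. The deformation $h^{(s)}$ is the Cayley polynomial of a deformation $f^{(s)}$ of $f$. We thus obtain a family $\pi\colon\cY\to B$ of subvarieties of $X$, and families $f'$ and $f''$, of which the latter is sch\"on. Set $\cH=R^d\pi_!\CC_\cY$. The next lemma is the basic property of the sheaves of perverse origin of Katz \cite{Ka}.

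\begin{lemma}\label{lem:identity}
A section of $\cH$ on a connected open set is zero if one of its germs is zero.
\end{lemma}

\begin{proof}
The family $\cY$ is the restriction of an affine algebraic family which is cut out by $k$ equations in a smooth variety of dimension $n+2$. So $\CC_\cY[d+2]$ lies in ${}^pD^{\geq0}$, and by Artin's theorem so does $R\pi_!\CC_\cY[d+2]$. Therefore its lowest cohomology sheaf $\cH$, in degree $-2$, has no non-zero local section supported on a curve. Outside some curve $\cH$ is a local system, and a curve does not disconnect an open set.
\end{proof}

Let $\lambda\neq1$, and let $\cU_\lambda$ be the local system of Proposition \ref{prop:U} for $h$. The maps
\[
\cU_{\lambda,b}\subset H^N_c(A_b\cap O_0)\longrightarrow H^N_c(A_b)\simeq H^{d+1}_c(X\setminus Y_b)
\]
come from morphisms of sheaves on $B$. As $H^d_c(X)=0$, the stalk $\cH_b$ is the kernel of $H^{d+1}_c(X\setminus Y_b)\to H^{d+1}_c(X)$. Every morphism from $\cU_\lambda$ to a constant sheaf is zero, so we obtain a morphism $\cU_\lambda\to\cH$. By Lemma \ref{lem:identity} its kernel is locally constant. Hence its image
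\[
\cV_\lambda\subset\cH
\]
is a local system on $B$. Its stalk $V_\lambda$ embeds, compatibly with the monodromy, in each of the spaces
\[
H_\lambda=H^d_c(Y_t)_\lambda,\qquad H'_\lambda=H^d_c(Y'_t)_\lambda,\qquad H''_\lambda=H^d_c(Y''_t)_\lambda .
\]

\begin{theorem}\label{th:boxCI}
We have $\dim H''_\lambda/V_\lambda\leq e_\lambda(f)$ for $\lambda\notin R_f$, and $\sum_{\lambda\notin R_f}\dim H_\lambda/V_\lambda\leq\ov{e}(f)$. The inequalities of Theorem \ref{th:box} hold for the Jordan blocks on $H^d_c(Y_t)$.
\end{theorem}

\begin{proof}
Let $\lambda\notin R_f$ and $O\neq O_0$. By \eqref{eq:strata}, Theorem \ref{th:torus} (i) and the K\"unneth formula,
\[
H^N_c(A''_t\cap O)_\lambda=0,\qquad
\dim H^N_c(A'_t\cap O)_\lambda=\binom{c_O}{N-\dim O}a_\lambda(h_O).
\]
Indeed, for relevant $O$ the $\lambda$-parts lie in degree $\dim O<N$ and the binomial coefficient is zero. For the other $O$ we have $r_\lambda(h_O)=e_\lambda(h_O)=0$.

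Thus $H^N_c(A''_t\cap O_0)_\lambda$ maps onto $H^N_c(A''_t)_\lambda\simeq H''_\lambda$. The stalk of $\cU_\lambda$ has codimension at most $e_\lambda(h)$ in the source, which gives the first bound. In the same way
\[
\dim H'_\lambda/V_\lambda\leq a_\lambda(h)+\sum_{O\neq O_0}\binom{c_O}{N-\dim O}a_\lambda(h_O).
\]
The right hand side sums over all $\lambda$ to $\ov{e}(f)$. For the second bound it remains to see that $\dim H_\lambda\leq\dim H'_\lambda$. The restriction of $\cH$ to the circle $\{|t|=t_0,\ s=0\}$ is a local system, which extends to a local system on $B$. Its identification with $\cH$ along this compact circle extends to a morphism to $\cH$ on a connected neighborhood. This morphism is injective by Lemma \ref{lem:identity}. For $l\gg0$ the neighborhood contains the loop $\{|t|=t_0,\ s=t^l\}$, so $H_\lambda$ embeds in $H'_\lambda$.

A nilpotent operator $\mathsf{N}$ has $\dim(\Ker\mathsf{N}\cap\operatorname{Im}\mathsf{N}^{m-1})$ Jordan blocks of size $\geq m$. These numbers do not increase on passing to an invariant subspace, and their sum over $m$ is the dimension. Applying this to $V_\lambda\subset H_\lambda$ and $V_\lambda\subset H''_\lambda$, and using Theorem \ref{th:ST} for $f''$, we obtain the last assertion.
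\end{proof}

The case $k=1$ is Theorem \ref{th:box}. We turn to Theorem \ref{th:main}, which is contained in the following result.

\begin{theorem}\label{th:mainCI}
Let $\lambda\notin R_f$ be a root of unity with $\deg\lambda>\eloc(f)$.
\begin{enumerate}
\item[{\rm(i)}] We have $H^j_c(Y_t)_\lambda=0$ for $j\neq d$, and $H^d_c(Y_t)_\lambda$ has exactly $J^0_{\lambda,m}$ Jordan blocks of size $m$.
\item[{\rm(ii)}] The filtration induced on $H^d_c(Y_t)_\lambda$ by Deligne's weight filtration is concentrated in degree $d$.
\item[{\rm(iii)}] If $\dim Y_t=d$, as is always the case for $k=1$, then $H^j_c(Y_t)_\lambda\to H^j(Y_t)_\lambda$ is an isomorphism for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: compact supports.} By Theorem \ref{th:local}, $a_\lambda(h_O)=e_\lambda(h_O)=0$ for all $O$. (If $\deg\lambda>e(f)$, Theorem \ref{th:torus} (iii) and Proposition \ref{prop:face} suffice.) By Theorem \ref{th:torus} (ii) and \eqref{eq:strata}, $H^j_c(A_t\cap O)_\lambda$ vanishes unless $O$ is relevant and $j=\dim O$.

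For $I\subset\{1,\dots,n\}$ set $Y_t^I=Y_t\cap\CC^I$, and call $I$ relevant if the open orbit of $\CC^I\times\PP^{k-1}$ is. The part of $A_t$ over $\CC^I$ is empty, or smooth and affine of dimension $|I|+k-1$. So it has no compactly supported cohomology below that degree. Stratifying it by the orbits and using \eqref{eq:cayley} over $\CC^I$, we get
\begin{equation}\label{eq:conc}
H^j_c(Y_t^I)_\lambda=0\quad\text{unless $I$ is relevant and $j=|I|-k$.}
\end{equation}
We also see that $H^N_c(A_t\cap O_0)_\lambda$ maps onto $H_\lambda$. The former space has dimension $r_\lambda(h)$, so it is the stalk of $\cU_\lambda$. Together with Theorem \ref{th:boxCI} this gives
\begin{equation}\label{eq:equal}
H_\lambda=V_\lambda=H''_\lambda .
\end{equation}
Now (i) follows from Theorem \ref{th:ST}.

\emph{Step 2: a perfect pairing.} Let $\xi\in H^{2k}_{Y_b}(X)$ be the pull-back, by the map $f_b\colon X\to\CC^k$, of the generator of $H^{2k}_{\{0\}}(\CC^k)$. It is defined over the whole of $B$. So the pairings
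\[
H^d_c(Y_b)\times H^d_c(Y_b)\longrightarrow H^{2n}_c(X)=\CC,\qquad
(\omega_1,\omega_2)\longmapsto\omega_1\cup\omega_2\cup\xi
\]
come from a morphism of sheaves $\cH\otimes\cH\to\CC_B$. Its restriction to $\cV_\lambda\otimes\cV_{\lambda^{-1}}$ has constant rank. The map $f''(t,\cdot)$ is a submersion along $(Y''_t)^\circ$, so there the pairing is the Poincar\'e pairing. By Theorem \ref{th:ST} it is perfect on $H''_\lambda\times H''_{\lambda^{-1}}$. Since \eqref{eq:equal} also holds for $\lambda^{-1}$, it is perfect on $H_\lambda\times H_{\lambda^{-1}}$.

The pairing is a morphism of mixed Hodge structures with values in $\QQ(-d)$, and $H^d_c(Y_t)$ has weights $\leq d$. So $W_{d-1}H^d_c(Y_t)$ lies in its kernel. This proves (ii).

\emph{Step 3: other coefficients.} Let $i\colon Y_t\to X$ be the inclusion. For a constructible complex $\cG$ on $X$ which does not depend on $t$, cup product with $\xi$ is a functorial morphism $i^{-1}\cG\to i^!\cG[2k]$. It induces maps
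\begin{equation}\label{eq:theta}
H^j_c(Y_t;i^{-1}\cG)_\lambda\longrightarrow H^{j+2k}(Y_t;i^!\cG)_\lambda .
\end{equation}
We claim that they are isomorphisms for $\cG=\CC_{\CC^I}$. In this case the target is dual to $H_c^{2|I|-2k-j}(Y_t^I)_{\lambda^{-1}}$. By \eqref{eq:conc} both sides vanish unless $I$ is relevant and $j=|I|-k\geq0$. In the remaining case the restriction $f_I$ of $f$ to $\CC^I$ has a Cayley polytope of full dimension. It satisfies $\eloc(f_I)\leq\eloc(f)$. It also satisfies $R_{f_I}\subset R_f$, because $\tl{P}$ and $\Pi$ coincide near the points of $\tl{P}\setminus\tl{P}_\infty$. So the claim is Step 2 for $f_I$.

Let $\kappa\colon U\to X$ be the inclusion of the complement of some coordinate hyperplanes. The cohomology sheaves of $R\kappa_*\CC_U$ are direct sums of sheaves $\CC_{\CC^I}$. By the five lemma, \eqref{eq:theta} is an isomorphism for $\cG=R\kappa_*\CC_U$. Its target is then $H^{j+2k}_{Y_t\cap U}(U)_\lambda$, and it factors through restriction to $U$. Hence
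\begin{equation}\label{eq:onto}
\cup\,\xi\colon H^d(Y_t\cap U)_\lambda\longrightarrow H^{d+2k}_{Y_t\cap U}(U)_\lambda\quad\text{is surjective.}
\end{equation}

\emph{Step 4: ordinary cohomology.} Suppose that $\dim Y_t=d$. Then $Y_t$ is a complete intersection, so $\CC_{Y_t}[d]$ and its Verdier dual $i_*i^!\CC_X[d+2k]$ are perverse. As $t$ varies, $\xi$ defines a morphism
\[
\theta\colon\CC_{Y_t}[d]\longrightarrow i_*i^!\CC_X[d+2k]
\]
of families of perverse sheaves on $X$. By \eqref{eq:onto} and Artin's vanishing theorem, $\Coker\theta$ is $\lambda$-negligible. By \eqref{eq:laumon}, applied on the total space, $\Ker\theta$ has the same composition factors as $\Coker\theta$. Lemma \ref{lem:negl} now shows that the cohomology of neither has a $\lambda$-part. Thus the second arrow in
\[
H^j_c(Y_t)_\lambda\longrightarrow H^j(Y_t)_\lambda\longrightarrow H^{j+2k}_{Y_t}(X)_\lambda
\]
is an isomorphism for all $j$. The composite is \eqref{eq:theta} for $\cG=\CC_X$, so it is an isomorphism too. This proves (iii).
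\end{proof}

\section{Families for which the bounds are attained}\label{sec:5}

\begin{proof}[{\bf Proof of Theorem \ref{th:sharp}}]
Write the order of $\lambda$ as $qr$, where $r=p_1\cdots p_n$ is the product of its distinct prime factors. Set
\[
\phi(u)=\sum_{i=1}^n(1-u_i)^{p_i},\qquad f=\phi(x_1^q/t,x_2,\dots,x_n)-x_1 .
\]
The polytope $P$ is a simplex and $\nu_f(v)=-v_1/q$. So $P$ is the only maximal cell, $m_P=q$, and every $m_F$ divides $q$. As $\lambda^q\neq1$, we have $\lambda\notin R_f$. By Theorem \ref{th:torus} (i) no stratum of the sch\"on family $f''$ has a $\lambda$-part, so $J^0_{\lambda,m}=0$ for all $m$.

The initial polynomial is $\phi(u)$ with $u=(x_1^q,x_2,\dots,x_n)$. Its parts on the proper faces are the polynomials $\sum_{i\in I}(-u_i)^{p_i}$, and the polynomials $\sum_{i\in I}(1-u_i)^{p_i}+n-|I|$ with $|I|<n$. They all define smooth hypersurfaces in the torus. The hypersurface $V_P$ has $q$ singular points, each with Milnor number $\prod_i(p_i-1)$, and $Z$ is a single point. By Theorem \ref{th:local},
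\[
e(f)=q\prod_{i=1}^n(p_i-1)=\deg\lambda .
\]

Near $Z$, the function $x_1$ together with $u_1=x_1^q/t$ and $u_i=x_i$ $(i\geq2)$ gives coordinates on $\cX$. In them $\ov{Y}^{(0)}$ is the smooth hypersurface $x_1=\phi(u)$, on which $t=\phi(u)^q/u_1$. The Milnor fiber of this function consists of $q$ copies of that of $\phi$, which the monodromy permutes cyclically. The eigenvalues on the reduced cohomology for the Brieskorn--Pham singularity $\phi$ are the primitive $r$-th roots of unity, each taken once, and $\lambda^q$ is one of them. The Milnor fiber of $t$ on $\cX$ contributes only $q$-th roots of unity. Hence $\chi_\lambda(f;Z)=1$. By Proposition \ref{prop:local} and \eqref{eq:M} we get $H^n_c(C_t)_\lambda\neq0$. The restrictions of $f$ to the smaller tori in $\CC^n$ are sch\"on and contribute no $\lambda$-part. Therefore $H^{n-1}_c(Y_t)_\lambda\neq0$, and assertion (ii) fails.

For assertion (i) take $g=f+z_3(1+z_1+z_2)$ on $\CC^{n+3}$. Its Newton polytope is again a simplex and $\nu_g(v)=-v_1/q$, so $\lambda\notin R_g$. The monomials $z_3$, $z_1z_3$, $z_2z_3$ are coordinates on $(\CC^*)^3$. Adding a new torus coordinate to a Laurent polynomial preserves the normalized volume and changes the sign of the Euler characteristic of the complement. Hence $e(g)=e(f)=\deg\lambda$.

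Let $\tl{Y}_t$ be the zero set of $g$. Its part where $1+z_1+z_2\neq0$ is a trivial family, and the rest is $Y_t\times\CC^2$. So
\[
H^{n+3}_c(\tl{Y}_t)_\lambda\simeq H^{n-1}_c(Y_t)_\lambda\neq0 .
\]
But $\tl{Y}_t$ is affine of dimension $n+2$, and thus $H^{n+3}(\tl{Y}_t)=0$. Both the concentration and the isomorphism in (i) fail.
\end{proof}

\begin{example}\label{ex:box}
Let $n=1$, $q\geq2$ and $f=(1-x^q/t)^2-x$. Then $R_f=\{1\}$, $\ov{e}(f)=e(f)=q$, and $e_\lambda(f)=1$ for $\lambda^q=1$. The curve $f=0$ is parametrized by $x=z^2$, $t=z^{2q}/(1-z)$, so the monodromy permutes the $2q$ points of $Y_t$ in one cycle. For a sch\"on family with the same polyhedron there are two cycles of length $q$. Thus one Jordan block is lost for each $\lambda\neq1$ with $\lambda^q=1$, and one is gained for each of the $q$ numbers $\lambda$ with $\lambda^q=-1$. All the inequalities of Theorem \ref{th:box} are equalities.
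\end{example}

\end{document}
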